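\documentclass{llncs}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\let\doendproof\endproof
\renewcommand{\endproof}{\hfill$\qed$\doendproof}
\newcommand{\NP}{$\mathcal{NP}$}

\title{Planarity of Streamed Graphs with Small Windows}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\pagestyle{plain}
\maketitle

\begin{abstract}
A stream of distinct edges is \emph{$\omega$-stream planar} if it can be drawn so that any $\omega$ consecutive edges are crossing-free. Da Lozzo and Rutter proved that testing this property is \NP-complete for a constant window size, which they estimated at $112$. We show that it is \NP-complete for every $\omega\ge 9$, even if the edges form a bipartite graph. On the positive side, every stream is $5$-stream planar, and the first non-trivial case, $\omega=6$, can be solved in polynomial time. The cases $\omega=7$ and $\omega=8$ remain open. If an edge may be kept in the window by presenting it again, we obtain a complete dichotomy: all instances are positive for $\omega\le5$, and the problem is \NP-complete for every $\omega\ge6$.
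\end{abstract}

\section{Introduction}

Let $e_1,\dots,e_m$ be a stream of distinct edges forming a simple graph on a vertex set $V$, and let $\omega$ be a positive integer. The \emph{windows} of the stream are the graphs $G_i=(V,\{e_j\mid i\le j<i+\omega\})$. An \emph{$\omega$-streamed drawing} ($\omega$-SD) consists of planar drawings of the windows in which consecutive drawings coincide on $G_i\cap G_{i+1}$. {\sc Streamed Planarity} (SP), introduced by Da Lozzo and Rutter~\cite{dr}, asks whether an $\omega$-SD exists.

For fixed $\omega$ only constantly many edges are visible at any time. The problem can nevertheless be hard, since these edges may keep many isolated vertices in different faces. We study how large the window must be for this to happen.

We also consider a variant, \emph{SP with renewals}, in which a pair of vertices may occur in the stream several times. The definition of an $\omega$-SD is unchanged. In particular, a window is a \emph{set} of edges, so an edge that is presented again in time keeps its curve.

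\smallskip\noindent\textbf{Related Work.}
Da Lozzo and Rutter~\cite{dr} proved that SP is \NP-complete for some constant window size $\omega_0$. The arXiv version of their paper gives $\omega_0=112$, and we know of no smaller value in the literature. They also allow a \emph{backbone} of arbitrarily many permanent edges, in which case the problem is linear-time solvable for $\omega=1$ and \NP-complete for $\omega\ge2$. No backbone is allowed here.

SP is a special case of {\sc Weak Realizability}, where a conflict graph specifies the pairs of edges that must not cross. Schaefer~\cite{s} proposed to study that problem for restricted conflict graphs; see also~\cite{ab}. Related models of dynamic planarity include graph stories~\cite{stories} and storyplans~\cite{storyplan}, in which vertices are streamed, and the temporal sequences of Carmesin and Turner~\cite{ct}.

\smallskip\noindent\textbf{Our Contributions.}
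We prove the following.
\begin{enumerate}
\item SP is \NP-complete for every $\omega\ge9$, even if the stream forms a bipartite graph (Theorem~\ref{th:nine}).
\item SP with renewals is \NP-complete for every $\omega\ge6$ (Theorem~\ref{th:renew}).
\item For $\omega\le5$ every stream admits an $\omega$-SD, with or without renewals. This fails for $\omega=6$ (Theorem~\ref{th:five}).
\item SP is solvable in polynomial time for $\omega=6$ (Theorem~\ref{th:six}).
\end{enumerate}
Thus the variant with renewals is classified for all window sizes. For SP itself we fall short of a complete classification: unless $\mathcal P=\mathcal{NP}$, the smallest hard window size is $7$, $8$, or $9$, and we do not determine which. The first result also shows that {\sc Weak Realizability} is \NP-complete when the conflict graph is the eighth power of a path, and so has maximum degree $16$.

From~\cite{dr} we take the idea of storing information in the faces that contain isolated vertices. The reduction in~\cite{dr} maintains two faces by a cage of ``persistent edges'', each of which uses up to $16$ edges of the window. We replace the whole cage by a single $K_{2,3}$. Vertices can escape from its faces, but only in one direction, and this suffices.

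\section{Preliminaries}\label{se:prelim}

We draw graphs on the sphere, with edges as polygonal arcs that do not pass through vertices. Two edges of a stream without renewals \emph{conflict} if their positions differ by less than $\omega$. As noted in~\cite{dr}, an $\omega$-SD is then the same as a single drawing of the \emph{union graph} $(V,\{e_1,\dots,e_m\})$ in which conflicting edges meet only in common endpoints. A \emph{dummy} is an edge whose endpoints belong to no other edge. Dummies can always be added to a drawing without crossings.

Two drawings of a graph are \emph{equivalent} if a homeomorphism of the sphere, possibly reversing orientation, maps each vertex and edge of one to its counterpart in the other. Two drawings that are equivalent on their common subgraph can be \emph{glued}: apply the homeomorphism to one of them, and perturb the parts that are not shared so that no edge passes through a vertex. Hence an $\omega$-SD exists if and only if the windows have planar drawings such that consecutive ones are equivalent on their intersection; compare the characterization of graph stories in~\cite{stories}. The embeddings of the windows, including the relative positions of their components, are therefore a certificate, and both of our problems are in \NP.

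We use two known facts. By the Hanani--Tutte theorem~\cite{t}, every drawing of $K_5$ or $K_{3,3}$ has two non-adjacent edges that cross. By the Baker--Pixley theorem~\cite{bp}, a Boolean relation that is closed under coordinatewise majority of three tuples is the conjunction of its projections on at most two coordinates, so it is defined by a 2-CNF formula.

\begin{lemma}\label{le:pad}
SP with window size $\omega$ reduces to SP with window size $\omega+1$ by inserting dummies.
\end{lemma}
\begin{proof}
Insert a dummy after every $\omega$ edges. Edges at distance at most $\omega-1$ end up at distance at most $\omega$, and edges at distance at least $\omega$ end up at distance at least $\omega+1$. Thus the conflicts among the original edges do not change.
\end{proof}

\section{Complexity}

We first prove our main result, in which no edge is repeated. We then show that renewals allow a smaller window.

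\subsection{Window Size Nine}

\begin{theorem}\label{th:nine}
SP is \NP-complete for every $\omega\ge9$, even when the union graph is bipartite.
\end{theorem}

By Lemma~\ref{le:pad} we may assume $\omega=9$. We reduce from SAT. Let $\varphi$ be a CNF formula. For a variable $v$, let $P_v$ and $N_v$ be the sets of clauses containing $v$ and $\overline v$, respectively. We may assume that $P_v\cap N_v=\emptyset$.

Apart from the endpoints of dummies, the stream uses \emph{poles}, \emph{hubs} $h_1,h_2,\dots$, and one \emph{clause vertex} for each clause. For a pole $p$ we write $p_j$ for the edge $ph_j$. While writing the stream we maintain an ordered triple $(a,b,c)$ of current poles.

The stream is made of blocks. Each block uses new hubs, which we number from $1$ when discussing that block. A \emph{plain block} is
\[
a_1\,b_1\,c_1\quad a_2\,b_2\,c_2 .
\]
A \emph{switch block} uses a new pole $d$ and is
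\[
a_1\,b_1\,c_1\quad a_2\,b_2\,c_2\quad a_3\,b_3\,d_3\,c_3\quad a_4\,b_4\,d_4\quad a_5\,d_5\,b_5 .
\]
After a switch block the current triple is $(a,d,b)$.

Consecutive blocks are separated by exactly one edge, which is a dummy unless stated otherwise. For a current pole $p$ and a clause vertex $w$, a \emph{$p$-test of $w$} consists of four plain blocks, where the second and third are separated by the edge $pw$. We call this edge a \emph{pin}. For a set $X$ of clauses, $\mathrm{filter}(X)$ consists of a $b$-test of every clause vertex not in $X$. The stream has three parts, in which $a,b,c$ always denote the current poles.
\begin{enumerate}
\item A $c$-test of every clause vertex, followed by $\mathrm{filter}(\emptyset)$.
\item For each variable $v$ in turn: a switch block, $\mathrm{filter}(P_v)$, a switch block, $\mathrm{filter}(N_v)$, a switch block, and $\mathrm{filter}(\emptyset)$.
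\item An $a$-test of every clause vertex.
\end{enumerate}
The construction takes polynomial time. No edge is repeated, since different filters use different poles. Every edge that is not a dummy has exactly one pole as an endpoint, so the union graph is bipartite.

Consecutive hubs $h_j,h_{j+1}$ have exactly three common neighbors, with which they form a copy $\Theta_j$ of $K_{2,3}$. We order its poles as in the current triple. Inside a switch block, $\Theta_1$ and $\Theta_2$ have the triple $(a,b,c)$, while $\Theta_3$ and $\Theta_4$ have $(a,d,b)$. The edges of $\Theta_j$ lie within seven consecutive positions, so $\Theta_j$ is crossing-free in every $9$-SD. Each of its three faces misses exactly one pole. We give \emph{level} $0$, $1$, and $2$ to the face missing the first, second, and third pole, respectively. The level of a clause vertex in $\Theta_j$ is the level of the face containing it.

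We call $\Theta_j\cup\Theta_{j+1}$ \emph{step $j$}. When discussing a step, we denote its hubs in order by $x,y,z$, the triple of $\Theta_j$ by $(a,b,c)$, and the faces of level $i$ of $\Theta_j$ and $\Theta_{j+1}$ by $F_i$ and $F'_i$. The step is \emph{plain} if $\Theta_{j+1}$ has the same triple, and it is a \emph{switch} if $\Theta_{j+1}$ has the triple $(a,d,b)$. Each switch block contains one switch. Inspection of the blocks gives the following property.

\begin{quote}
$(*)$ The edges of a step lie within ten consecutive positions. The first position holds $ax$. The tenth holds $cz$ in a plain step and $dz$ in a switch.
\end{quote}

Indeed, the ten edges of a switch are consecutive, and the nine edges of a plain step are interrupted by exactly one edge, which is a separator or one of the edges $d_3,c_3$ of a switch block. By $(*)$, the first and the last edge of a step may cross, and no other two of its edges may.

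\begin{lemma}\label{le:levels}
In every $9$-SD the clause vertices satisfy the following.
\begin{enumerate}
\item[(i)] In a plain step no level increases.
\item[(ii)] In a switch no level changes from $0$ to $2$.
\item[(iii)] In a switch, either every vertex of level $0$ keeps its level, or no vertex rises to level $2$.
\end{enumerate}
\end{lemma}
\begin{proof}
The path $azb$ does not cross $\Theta_j$, so it lies in $F_2$, the only face incident to both $a$ and $b$. Let $A$ be the side of the cycle $aybz$ that does not contain $c$. Then $A\subseteq F_2$.

In a plain step $F'_2=A$. Symmetrically, the path $bxc$ lies in $F'_0$ and cuts $F_0$ off that face. Thus $F'_2\subseteq F_2$ and $F_0\subseteq F'_0$, which proves (i).

In a switch the path $bxcy$ does not cross $\Theta_{j+1}$. It therefore lies in a face incident to $b$, that is, in $F'_0$ or $F'_1$. Together with the edge $by$ it cuts $F_0$ off that face, which proves (ii). If the face is $F'_0$, then every vertex of level $0$ keeps its level. Otherwise $c$ lies in $F'_1$, whose boundary is $aybz$. Then $F'_2\subseteq A\subseteq F_2$, and no vertex rises to level $2$.
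\end{proof}

\begin{lemma}\label{le:sound}
If the stream admits a $9$-SD, then $\varphi$ is satisfiable.
\end{lemma}
\begin{proof}
Set a variable $v$ to true if and only if some clause vertex rises to level $2$ in the second of the three switches of $v$.

A pin $pw$ placed between the edges of $h_j$ and those of $h_{j+1}$ conflicts with all edges of $\Theta_j$, so $w$ lies in a face of $\Theta_j$ incident to $p$. Thus an $a$-test excludes level $0$, a $b$-test excludes level $1$, and a $c$-test excludes level $2$.

Consider a clause vertex $w$. Its level is at most $1$ at its $c$-test and at least $1$ at its $a$-test. Only plain steps separate its last $b$-test from its $a$-test, so it has level $2$ at its last $b$-test. Let $\sigma$ be the first step after the $c$-test in which $w$ rises to level $2$. By Lemma~\ref{le:levels}, $\sigma$ is a switch and $w$ enters it with level $1$. At its last $b$-test before $\sigma$, the vertex $w$ has level $0$. Hence it rises from level $0$ in an earlier switch $\sigma'$, and there is no $b$-test of $w$ between $\sigma'$ and $\sigma$.

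The construction leaves two possibilities. If $\sigma'$ and $\sigma$ are the first and second switch of a variable $v$, then $w\in P_v$, and $v$ is true by definition. If they are the second and third switch of $v$, then $w\in N_v$, and $v$ is false by Lemma~\ref{le:levels}(iii) applied to $\sigma'$. In both cases the clause is satisfied.
\end{proof}

\begin{lemma}\label{le:complete}
If $\varphi$ is satisfiable, then the stream admits a $9$-SD.
\end{lemma}
\begin{proof}
We draw the steps separately and then glue them. For each step, start with a planar drawing of $\Theta_j$ and draw the path $azb$ in $F_2$.

In a plain step, draw $cz$ from $c$ through $F_1$, across $ax$ at a point $o$, and then through the region $axbz$ to $z$. The six regions of this drawing are the intersections $F_i\cap F'_k$ with $i\ge k$:
\[
\begin{array}{c|@{\quad}c@{\quad}c@{\quad}c@{\quad}c@{\quad}c@{\quad}c}
(i,k)&(2,2)&(2,1)&(2,0)&(1,1)&(1,0)&(0,0)\\\hline
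\text{boundary}\ &aybz&aoz&oxbz&ayco&oxc&bxcy
\end{array}
\]
So a clause vertex can keep or lower its level. Note that region $(i,i)$ is incident to both poles of $F_i$.

For a switch we have two drawings. In the \emph{low} drawing the path $ydz$ lies in the region $aybz$ inside $F_2$. Then $F_0\subseteq F'_1$ and $F'_2\subseteq F_2$, which allows the level changes $0\to1$ and $2\to2$. In the \emph{high} drawing $yd$ lies in $F_1$, and $dz$ runs across $ax$ and through the region $axbz$ to $z$. Then $F_0\subseteq F'_0$, and $F'_2$ meets both $F_1$ and $F_2$. This allows $0\to0$, $1\to2$, and $2\to2$.

Fix a satisfying assignment. Draw the three switches of a true variable low, high, high, and those of a false variable high, low, high. For each clause $w$ choose a variable $v(w)$ whose value satisfies it. The vertex $w$ starts at level $0$ and keeps its level, with the following exceptions. At a low switch it rises from level $0$ to level $1$. If this switch does not belong to $v(w)$, then $w$ returns to level $0$ in the next step. If it does, then $w$ stays at level $1$ until the next switch, which is high. There it rises to level $2$, where it remains. The filter between these two switches does not test $w$. Consequently, levels are constant during each test, and $w$ has level $0$ in its $c$-test, level $0$ or $2$ in its $b$-tests, and level $2$ in its $a$-test.

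Let $\Pi_j$ be the drawing of step $j$ with the clause vertices placed according to these levels. We add some pendant edges, without crossings.
\begin{itemize}
\item In a switch block, add $d_3$ to $\Pi_1$, in the face of $\Theta_2$ that contains it in $\Pi_2$. Add $c_3$ to $\Pi_3$, in the face of $\Theta_3$ that contains it in $\Pi_2$. This is possible since $h_3$ is incident to all faces of $\Theta_2$ and of $\Theta_3$. Now every $\Pi_j$ contains all edges at its three hubs.
\item For a pin $pw$ between $h_j$ and $h_{j+1}$, let $i$ be the level of $w$ during the test. Draw the pin in region $(i,i)$ of each of $\Pi_{j-2},\dots,\Pi_{j+1}$. All hubs of these four steps belong to this test.
\end{itemize}
The common part of $\Pi_{j-1}$ and $\Pi_j$ consists of $\Theta_j$, the clause vertices, and at most one pendant edge, and these lie in the same faces of $\Theta_j$ in both drawings. So we can glue $\Pi_1,\Pi_2,\dots$ successively. Finally, we add the dummies.

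It remains to check conflicting edges that lie in no common $\Pi_j$. A pin between $h_j$ and $h_{j+1}$ conflicts only with dummies and with edges at $h_{j-2},\dots,h_{j+3}$, and it shares a drawing with each of the latter. Edges at hubs whose indices differ by at least four do not conflict. So let $e$ and $f$ be conflicting edges at $h_j$ and $h_{j+3}$. By $(*)$, $e$ is not the first edge of step $j$, and $f$ is not the last edge of step $j+1$. Hence neither crosses $\Theta_{j+1}$. Now $e$ lies in the face of $\Theta_{j+1}$ containing $h_j$, which has level $0$ or $1$, whereas $f$ lies in the face containing $h_{j+3}$, which has level $2$. Therefore $e$ and $f$ do not cross.
\end{proof}

Lemmas~\ref{le:sound} and~\ref{le:complete} prove Theorem~\ref{th:nine}.

\subsection{Streams with Renewals}

\begin{theorem}\label{th:renew}
SP with renewals is \NP-complete for every $\omega\ge6$.
\end{theorem}
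\begin{proof}
Renewals can simulate any sequence of edge insertions and deletions in which at most $\omega$ edges are present at a time. Keep $\omega$ slots, each holding a present edge or a dummy of its own. After each operation, which changes one slot, write the contents of all slots in a fixed order. Every window then equals the contents of the slots before or after some operation. It thus suffices to encode a 3-CNF formula $\varphi$ by such a sequence with at most six edges present.

We maintain a triangle $abc$ whose edge $ab$ is never deleted. Its two \emph{sides} are distinguished as the left and the right of the directed edge $ab$. We use three operations on vertices off the triangle.
\begin{itemize}
\item $\mathrm{same}(u,v)$ inserts and deletes $uv$. It can be drawn if and only if $u$ and $v$ are on the same side.
\item $\mathrm{opp}(u,v)$ passes through the edge sets $\{ua,vb,uc\}$, $\{ua,uc,va\}$, $\{ua,va,ub\}$, and $\{ua,ub,vc\}$, always deleting before inserting, and then deletes the last set. (This spreads the $K_{2,3}$ test of~\cite{dr} over time.) It can be drawn if $u$ and $v$ are on opposite sides. Otherwise it cannot: any two non-adjacent edges among these six are present together, so adding $uv$ within the common side would give a drawing of $K_5$ that contradicts the Hanani--Tutte theorem.
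\item $\mathrm{move}(u)$ takes a new vertex $c'$, performs $\mathrm{same}(u,c')$, inserts $ac'$ and $bc'$, and deletes $ac$ and $bc$. The new triangle is $abc'$. The side that contained $u$ shrinks, so only vertices on that side can change sides. By routing $ac'b$ suitably, any prescribed set of them does.
\end{itemize}

Create a pair of literal vertices $v,\overline v$ for each variable, and one more pair $\top,\bot$. A \emph{check} applies $\mathrm{opp}$ to all these pairs. The sequence begins by inserting the triangle and performing a check. For each clause we then take a new vertex $w$ and perform $\mathrm{same}(w,\top)$; next, for each literal $\ell$ of the clause, $\mathrm{move}(\ell)$ followed by a check; and finally $\mathrm{same}(w,\bot)$.

Suppose that the sequence can be drawn. The vertices of a pair are on opposite sides before and after every move. They cannot both change sides in a move, so neither does. Call a literal true if it is on the side of $\top$. Each clause vertex leaves that side during one of the moves of its clause, so the clause contains a true literal.

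Conversely, place the literal vertices according to a satisfying assignment and draw the operations in order. Place each new vertex on the required side, at a point missed by all earlier curves. For each clause, let $w$ change sides in the move of one true literal, and let no other change of sides occur. Then every operation can be drawn.
\end{proof}

\section{Algorithms for Small Windows}

For $\omega\le5$ we construct a drawing in which no cycle ever separates two vertices. For $\omega=6$ we combine dynamic programming with 2-SAT.

\subsection{Window Size at Most Five}

\begin{theorem}\label{th:five}
For $\omega\le5$ every stream, with or without renewals, admits an $\omega$-SD. There is a stream of nine distinct edges that admits no $6$-SD.
\end{theorem}
\begin{proof}
Omit each window that equals its predecessor, and prepend graphs that build up the first window edge by edge. Let $G_1,\dots,G_r$ be the resulting sequence. Put $H_i=G_{i-1}\cap G_i$, with $H_1$ and $H_{r+1}$ edgeless. Then $H_i$ has at most four edges, and hence at most one cycle, and $G_i$ has at most one edge $e$ outside $H_i$. We draw the graphs in order and maintain two invariants.
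\begin{enumerate}
\item[(a)] If $H_i$ has a cycle, then one side of it contains no vertex or edge.
\item[(b)] If the edges of $H_i$ form a star $K_{1,4}$, and the next graph $H_k\ne H_i$ has an edge joining two leaves of this star, then these leaves are consecutive around the center.
\end{enumerate}
By (a), some face $F$ of $H_i$ is incident to all vertices. If $e$ does not exist, there is nothing to do.

Suppose that $e$ is not on a cycle of $H_{i+1}$. Draw it in $F$, which preserves (a). If $H_{i+1}$ is a star $K_{1,4}$ containing $e$, then $e$ can be placed in one of the three angles formed by the other star edges. At most one angle is occupied by the empty side of a cycle of $H_i$, and at most one violates (b). We use a remaining angle.

Suppose that $e$ closes a cycle of $H_{i+1}$ with a path $P$. If $P$ has three edges, then at most one other edge of $H_i$ is attached to its interior, and at only one vertex. If $P$ has two edges, then other edges are attached to its interior on both sides only if $H_i$ is a star that violates (b). In either case one side of $P$ is free. Drawing $e$ closely along that side establishes (a).

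For the second claim, order the edges of $K_{3,3}$ with parts $\{a,b,c\}$ and $\{x,y,z\}$ as
\[
ax,\ by,\ bz,\ cx,\ cy,\ cz,\ az,\ ay,\ bx .
\]
Any two edges at distance at least six are adjacent, so the Hanani--Tutte theorem excludes a $6$-SD.
\end{proof}

\subsection{Window Size Six}

Let $\omega=6$ and let all edges be distinct. Add five dummies at each end of the stream. Let $H_i$ be the graph on $V$ with edges $e_i,\dots,e_{i+4}$, so that $G_i=H_i\cup H_{i+1}$. A \emph{solution on $[s,t]$} is a $6$-SD of $e_s,\dots,e_{t+4}$ on the vertex set $V$.

An index $i$ is \emph{regular} if $H_i$ has at most one cycle. We denote this cycle, if it exists, by $C_i$. At any other index the five edges form a \emph{diamond}, that is, $K_4$ minus an edge. Two consecutive diamonds have the same four vertices, so there cannot be three in a row. From now on all intervals have regular endpoints.

A \emph{phase} is an interval $[i,j]$ between consecutive regular indices; thus $j\le i+3$. Any four edges of a diamond contain a cycle. So if $j=i+2$, then $C_i$ and $C_j$ lie in the diamond $H_{i+1}$. If $j=i+3$, then $C_i\subseteq H_{i+1}$, $C_j\subseteq H_{i+2}$, and the edges of $G_{i+1}$ form a $K_4$.

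In a solution on a phase $[i,j]$, a face of $H_i$ \emph{leads to} a face of $H_j$ if the two intersect. We extend this relation transitively over consecutive phases. By gluing the phases, a vertex that is isolated throughout an interval can be made to follow any sequence of faces in which each leads to the next.

A solution on $[s,t]$ is \emph{mixing} if every face of $H_s$ leads to every face of $H_t$. This includes the case that $s=t$ and $H_s$ is a forest. It is \emph{monotone} if $C_i$ exists for every regular $i\in[s,t]$, and the sides of these cycles can be labeled \emph{inner} and \emph{outer} so that no outer side leads to an inner one.

\begin{lemma}\label{le:mix}
A solution that is not mixing on any subinterval of length at most $8$ is monotone.
\end{lemma}
\begin{proof}
No $H_i$ is a forest. In a phase with $C_i\ne C_j$, at least three of the four pairs of sides intersect. The phase is not mixing, so exactly one pair is disjoint. Label that side of $C_i$ outer and that side of $C_j$ inner. Then both sides of $C_i$ lead to the outer side of $C_j$, and the inner side of $C_i$ leads to both sides of $C_j$.

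Consider two successive phases that change the cycle. A cycle lies in at most three graphs $H_k$, so they span an interval of length at most $3+2+3$. If they labeled their common cycle differently, this interval would be mixing. Hence the labels are consistent.
\end{proof}

For a regular index $i$ with a cycle and a vertex $v$ not on $C_i$, let the Boolean variable $X_{i,v}$ state that $v$ is on the inner side of $C_i$.

\begin{lemma}\label{le:cnf}
For a phase $[i,j]$ in which $C_i$ and $C_j$ exist, the assignments of the variables $X_{i,v}$ and $X_{j,v}$ realized by monotone solutions are defined by a 2-CNF formula. It can be computed in polynomial time.
\end{lemma}
\begin{proof}
The projection on two variables can be computed by exhaustive search on a bounded number of vertices, so we only need to show that a formula exists. We may assume that the phase has a monotone solution.

\smallskip\noindent\emph{Case 1: $C_i=C_j=C$.} Then $j\le i+2$. Necessarily $X_{i,v}=X_{j,v}$ for all $v$, and the ends of any edge disjoint from $C$ have equal values. These equalities are also sufficient. If $j=i+1$, then $G_i$ has cycle rank at most two. Hence at most one bridge of $C$ has two attachments and none has more, so the bridges can choose their sides independently. If $j=i+2$, then $C$ is a triangle of the diamond $H_{i+1}$. Place the vertices that share a side with the fourth vertex of the diamond in its quadrilateral face, and the others in the face bounded by $C$. The remaining edges $e_i$ and $e_{i+6}$ do not conflict, and each can be added.

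\smallskip\noindent\emph{Case 2: $C_i\ne C_j$ and $j\le i+2$.} The graph $K=C_i\cup C_j$ has three faces, on which $(X_{i,v},X_{j,v})$ takes the values $(0,0)$, $(1,0)$, and $(1,1)$. The first is bounded by $C_i$ and the last by $C_j$. The values for the vertices of $K$ are fixed. Besides $K$ there is at most one edge if $j=i+1$, and there are only the non-conflicting edges $e_i,e_{i+6}$ if $j=i+2$. Each of these edges has an endpoint outside $K$. It therefore either restricts the faces allowed for one vertex or requires two vertices to share a face. Both conditions are expressible in 2-CNF.

\smallskip\noindent\emph{Case 3: $j=i+3$.} Let $k_1,\dots,k_6$ be the edges, in stream order, of the copy $K$ of $K_4$ in $G_{i+1}$. The drawing of $K$ is unique up to equivalence, and it determines the labels of the sides of $C_i$ and $C_j$. Let $D=K-k_6$ and $D'=K-k_1$. Let $Q$ and $Q'$ be their quadrilateral faces, which contain $k_6$ and $k_1$, respectively. A solution amounts to choosing, for every vertex outside $K$, a face $F$ of $D$ and a face $F'$ of $D'$ that intersect. The edge $e_i$ either restricts $F$ for one vertex or requires two vertices to have the same $F$. The edge $e_{i+7}$ does the same for $F'$.

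Choose a face $M$ of $D$ incident to $k_1$ and $k_5$, taking $M=Q$ if possible. Choose a face $M'$ of $D'$ incident to $k_2$ and $k_6$, taking $M'=Q'$ if possible. Given three solutions, assign to each vertex the face of $D$ that it uses at least twice, or $M$ if it uses all three. Do the same with $D'$ and $M'$. This preserves the conditions imposed by $e_i$ and $e_{i+7}$. The two faces at $k_5$ lie on the same side of $C_i$, and the two faces at $k_2$ lie on the same side of $C_j$. Hence every Boolean variable receives its majority value.

It remains to show that the two faces assigned to a vertex intersect. This is clear if the vertex uses some face of $K$ twice. Otherwise it uses all faces of $K$ but one, say $\Phi$. If $\Phi$ is not incident to $k_6$, the vertex is assigned $Q$ together with $M'$ or $Q'$. The face $M'$ meets $Q$ because it is incident to $k_6$. If the vertex uses $Q'$ twice, then it uses both $Q$ and $Q'$ in one of the three solutions, so these meet as well. The case that $\Phi$ is not incident to $k_1$ is symmetric.

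Finally, let $\Phi$ be incident to $k_1$ and $k_6$. Then these edges are adjacent, and the vertex is assigned $M$ and $M'$. These faces meet if $M=Q$ or $M'=Q'$. Otherwise $k_5$ is the chord of $D$ and $k_2$ is the chord of $D'$, so $C_i$ and $C_j$ are distinct $4$-cycles of $K$. But then all four pairs of their sides intersect, contradicting monotonicity. Thus the relation is closed under majority.
\end{proof}

Next we combine solutions of consecutive phases. The values $X_{i,v}$ determine the drawing of $H_i$ up to equivalence, with one exception: $C_i$ is a triangle, and the other two edges are pendant at the same vertex of $C_i$ and lie on the same side. In this case we call $i$ \emph{ambiguous}.

\begin{lemma}\label{le:glue}
Suppose that $C_i$ exists for all regular $i\in[s,t]$, and let $X$ satisfy the formulas of all phases in $[s,t]$.
\begin{enumerate}
\item[(i)] Every regular index $i$ with $s+3\le i\le t-3$ is within distance two of a regular index that is not ambiguous.
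\item[(ii)] Every interval $[s',t']$ with $s+3\le s'<t'\le t-3$ has a solution realizing $X$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $i$ be ambiguous with $s+3\le i\le t-3$, and let $T=C_i$. Call an edge inner (outer) if it has an endpoint on the inner (outer) side of $T$. The phase that changes the previous cycle $C$ into $T$ lies in $[s,t]$. By the description of phases above, the first window $W$ containing $T$ also contains $C$. Now $C$ has a vertex off $T$, and all such vertices are outer. Hence $W$ has at most one inner edge. Symmetrically, the last window containing $T$ has at most one outer edge.

(i) At most three consecutive graphs $H_k$ contain $T$. The first has at most one inner edge and the last has at least one. This number changes by at most one from each graph to the next, so one of them has exactly one inner and one outer edge. Its index is regular and not ambiguous.

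(ii) Choose a solution realizing $X$ for each phase. These can be glued, except that at an ambiguous index $i$ the order of the two pendant edges may disagree. Suppose that both are inner. We show that the phase ending at $i$ can realize either order without changing $X$ or, up to equivalence, its initial drawing. If both are outer, the symmetric argument applies to the phase starting at $i$. These repairs do not interfere with each other.

The two pendant edges are not both in $W$, so $e_{i+4}$ is one of them. Call it $cy$, and call the other $cx$. If $i-1$ is regular, then the inner side of $T$ is a single face of $H_{i-1}$, and $cy$ can be drawn on either side of $cx$. Otherwise $e_{i-1}$ joins $x$ to $T$, and it is the unique inner edge of $W$. Then $cx=e_{i+3}$, and $e_{i-2}$ belongs to $W$ and is not inner. So $i-2$ is regular and $y$ is isolated in $H_{i-2}$. Starting from the drawing of $H_{i-2}$, we can draw $cx$ and $cy$ in either order.
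\end{proof}

\begin{theorem}\label{th:six}
SP can be solved in polynomial time for $\omega=6$.
\end{theorem}
\begin{proof}
The \emph{pattern} of a solution on an interval records the drawings of its windows, or of $H_s$ if the interval is $[s,s]$, up to equivalence. It omits the vertices that are isolated throughout the interval. An interval of bounded length has a bounded number of patterns, and the pattern determines whether the solution is mixing.

We build a directed graph whose nodes are the pairs $(I,\pi)$, where $I$ is an interval of length at most $8$ and $\pi$ is a mixing pattern on $I$. If $I$ lies entirely before $I'$, we add an arc from $(I,\pi)$ to $(I',\pi')$ when the following test succeeds. Let $s$ be the first regular index after $I$, and let $t$ be the last one before $I'$.
\begin{itemize}
\item If $t-s<20$, check by exhaustive search whether some solution on $[\min I,\max I']$ extends $\pi$ and $\pi'$.
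\item Otherwise, reject if some $H_i$ with $s\le i\le t$ is a forest. Try all regular indices $s',t'$ with $s+3\le s'\le s+9$ and $t-9\le t'\le t-3$. Try all patterns on $[\min I,s']$ and $[t',\max I']$ that extend $\pi$ and $\pi'$ and in which $s'$ and $t'$ are not ambiguous, and all labelings of the sides of $C_{s'}$ and $C_{t'}$. Each choice prescribes the values at $s'$ and $t'$ of the vertices in the respective pattern. Accept if, for some choice, these values extend to an assignment satisfying the formulas of all phases in $[s,t]$.
\end{itemize}
The test solves a bounded number of 2-SAT instances, so the graph can be built in polynomial time. By Lemma~\ref{le:glue}(ii), a successful test yields a solution on $[\min I,\max I']$ that extends both patterns. By Lemma~\ref{le:glue}(i), the test succeeds whenever there is such a solution that is monotone on $[s,t]$.

The first and the last graph $H_i$ are forests, so each gives a node whose interval is a single index. We answer yes if and only if there is a path from the first of these nodes to the second.

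Suppose that such a path exists. At an internal node $(I,\pi)$, the solutions of the two incident arcs both extend $\pi$. Since $\pi$ is mixing, every omitted vertex can be led from its face at $\min I$ in the first solution to its face at $\max I$ in the second. Gluing gives a $6$-SD.

Conversely, given a $6$-SD, take a maximal family of pairwise disjoint mixing intervals of length at most $8$ that includes the two extreme single indices. By Lemma~\ref{le:mix}, the solution is monotone between consecutive members of the family. Hence these intervals, with their patterns, form the required path.
\end{proof}

\end{document}
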